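\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

\title[Exotic classes on Hölder algebras]{Exotic cyclic cohomology classes on Hölder algebras by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J22, 19D55, 26A16, 47B35}

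\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goffeng and Nest that the singular Chern characters of the Szegö projector on $C^{1/2}(S^1)$ are non-trivial and pair non-trivially with algebraic $K_2$, although they vanish on smooth functions. The proof computes no Dixmier trace and no relative Chern character. The method gives non-trivial classes on $C^{1/(p+1)}(S^1)$ for every odd $p$. We also show that for $p=3$ the pairing with $K$-theory, previously asserted to be non-trivial, is zero.
\end{abstract}

\maketitle

\section{Introduction}

The commutator of the Szegö projector with a Hölder continuous function on the circle has polynomially decaying singular values, and a suitable product of such commutators has a Dixmier trace. For smooth functions that trace is zero. It therefore records something that is present only at the critical regularity, and it can be organized into cyclic and Hochschild cocycles with no counterpart in de Rham theory.

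Such cocycles appear in the work of Gimperlein and Goffeng \cite{GG}, who found non-trivial cyclic classes by evaluating them on lacunary series. Goffeng and Nest \cite{GN} associated a cyclic cocycle $\fc_\omega$ and a Hochschild cocycle $\fh_\omega$ with a weakly summable Fredholm module. Their main result \cite[Theorem 6.5]{GN} says that on $C^{1/2}(S^1)$ the class of $\fc_\omega$ is non-trivial and vanishes on the small Hölder algebra, and that $\fh_\omega$ pairs non-trivially with $K_2^{\rm alg}$. The proof rests on the exact value of a Dixmier trace, obtained in \cite{GG} from paraproduct estimates and the theory of modulated operators \cite{LSZ}. The passage to $K$-theory follows Connes--Karoubi \cite{CK} and Kaad \cite{Kaad}.

In this paper we prove that result, as Theorem \ref{main}, from two observations. First, a Hochschild $2$-cocycle $\varphi$ takes the value
$$t^2\big(\varphi(1,f,g)-\varphi(1,g,f)\big)+o(t^2)$$
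on the Steinberg symbol $\{1+tf,1+tg\}$. So it is enough to know that $\fc_\omega$ is not the zero cochain. Second, $\fc_\omega(\bar w,w)$ is the Dixmier trace of a positive operator when $w$ is holomorphic. It is then bounded below by diagonal matrix entries, and one Fourier coefficient per entry suffices. The summability of the Fredholm module comes from Fejér means. The same lower bound gives non-trivial classes in every odd degree $p$ (Theorem \ref{higher}), where \cite{GN} considers $p=1$ and $p=3$.

For $p=3$, \cite[Theorem 6.7]{GN} asserts in addition that the classes pair non-trivially with $K_4$. That assertion is false, and we prove in Subsection \ref{secfour} that the pairings vanish. Nothing else in the paper depends on that subsection. All references to \cite{GN} are to the arXiv version; we have not compared it with the journal version.

The cocycles and their formal properties (Proposition \ref{cocycles}) are due to \cite{GN}, and the lacunary test functions are those of \cite{GG,GN}. Estimating Hankel operators through polynomial approximation is classical \cite{Peller}. Proposition \ref{symbols} is an analytic form of van der Kallen's description of the tangent space of $K_2$ \cite{vdK}. Theorem \ref{higher} is related in spirit to Kawamura's work on point derivations of Lipschitz algebras \cite{Kawamura}, and Lemma \ref{local} is modelled on Connes' quantized calculus \cite[Chapter IV.3]{Connes}.

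\section{Hölder algebras on the circle}

We begin with the two estimates on which the proof rests. For $\alpha\in(0,1)$, the Banach algebra $C^\alpha(S^1)$ has the norm $\|a\|_{C^\alpha}=\|a\|_\infty+|a|_\alpha$, where
$$|a|_\alpha:=\sup_{\delta>0}\delta^{-\alpha}\kappa_a(\delta),\qquad \kappa_a(\delta):=\sup_{|z-z'|\leq\delta}|a(z)-a(z')|.$$
The small Hölder algebra $h^\alpha(S^1)$ consists of those $a$ with $\kappa_a(\delta)=o(\delta^\alpha)$ as $\delta\to0$. It contains $C^\beta(S^1)$ for all $\beta>\alpha$.

Functions act by multiplication on $L^2(S^1)$, which has the orthonormal basis $e_n=z^n$, $n\in\Z$. Let $P$ be the Szegö projector onto the closed span of $(e_n)_{n\geq0}$. We put $F:=2P-1$ and $\rd a:=[F,a]$. Then $\rd$ satisfies the Leibniz rule, and
$$F\,\rd a=-\rd a\,F,\qquad \rd\bar a=-(\rd a)^*.$$

The singular value $\mu_n(T)$ is the distance from $T$ to the operators of rank at most $n$. The ideals $\cL^{q,\infty}$ and $\cL^{q,\infty}_0$ are defined by $\mu_n(T)=O(n^{-1/q})$ and $\mu_n(T)=o(n^{-1/q})$, respectively. Since $\mu_{m+n}(ST)\leq\mu_m(S)\mu_n(T)$, a product of $q$ operators from $\cL^{q,\infty}$ lies in $\cL^{1,\infty}$. It lies in $\cL^{1,\infty}_0$ if one of the factors is in $\cL^{q,\infty}_0$, or if it is multiplied by a compact operator.

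\begin{prop}
\label{upper}
For $a\in C^\alpha(S^1)$ we have $\mu_n(\rd a)\leq C_\alpha|a|_\alpha(n+1)^{-\alpha}$. If $a\in h^\alpha(S^1)$, then $\mu_n(\rd a)=o(n^{-\alpha})$.
\end{prop}

\begin{proof}
Let $a_N$ be the Fejér mean of $a$ of degree less than $N$. The operator $\rd a_N$ annihilates $e_n$ unless $1-N\leq n<N-1$, so its rank is at most $2N-2$. The Fejér kernel is bounded by $\pi^2N\min(1,(Nt)^{-2})$ for $|t|\leq\pi$. Hence
$$N^\alpha\mu_{2N-2}(\rd a)\leq 2N^\alpha\|a-a_N\|_\infty\leq C\int_0^\infty N^\alpha\kappa_a(s/N)\min(1,s^{-2})\,ds.$$
The integrand is at most $|a|_\alpha s^\alpha\min(1,s^{-2})$, which is integrable. If $a\in h^\alpha(S^1)$, it also tends to zero pointwise, and dominated convergence applies.
\end{proof}

Our test functions are a Weierstrass series and its tails,
$$w_j(z):=\sum_{k\geq j}2^{-\alpha k}z^{2^k},\qquad w:=w_0.$$

\begin{prop}
\label{lower}
The sequence $(w_j)$ is bounded in $C^\alpha(S^1)$. Moreover,
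$$\rd w=2Pw(1-P)\qquad\mbox{and}\qquad \|(\rd w)e_{-n}\|\geq 2(2n)^{-\alpha},\quad n\geq1.$$
\end{prop}

\begin{proof}
We have $\kappa_{w_j}(\delta)\leq\sum_{k\geq0}2^{-\alpha k}\min(2,2^k\delta)\leq C_\alpha\delta^\alpha$, as one sees by splitting the sum at $2^k\delta=1$. The formula for $\rd w$ holds because $(1-P)wP=0$. If $n\leq 2^k<2n$, the coefficient of $e_{2^k-n}$ in $(\rd w)e_{-n}$ is $2\cdot2^{-\alpha k}\geq 2(2n)^{-\alpha}$.
\end{proof}

\section{Cyclic cohomology and algebraic $K$-theory}

In this section we fix our conventions, following \cite{Connes,Loday}, and give a criterion for a cocycle to detect $K_2$. Let $\fA$ be a commutative unital Banach algebra. An $n$-cochain is a bounded $(n+1)$-linear functional $\varphi$ on $\fA$, and its coboundary is
\begin{align*}
b\varphi(a_0,\ldots,a_{n+1})={}&\sum_{i=0}^n(-1)^i\varphi(a_0,\ldots,a_ia_{i+1},\ldots,a_{n+1})\\
&+(-1)^{n+1}\varphi(a_{n+1}a_0,a_1,\ldots,a_n).
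\end{align*}
The cohomology of this complex is $HH^*(\fA)$. The cyclic cochains, those satisfying $\varphi(a_n,a_0,\ldots,a_{n-1})=(-1)^n\varphi(a_0,\ldots,a_n)$, form a subcomplex with cohomology $HC^*_\lambda(\fA)$. A cochain is normalized if it vanishes whenever one of $a_1,\ldots,a_n$ is $1$. Connes' operator $B$ sends Hochschild cocycles to cyclic cocycles and induces a map $HH^{n}(\fA)\to HC_\lambda^{n-1}(\fA)$ with $SB=0$. As in \cite{GN}, we scale it so that $B\varphi=\varphi(1,\cdot,\ldots,\cdot)$ whenever $\varphi$ is normalized and the right hand side is cyclic.

Hochschild cocycles pair with $K_n^{\rm alg}(\fA)$ through the Dennis trace $D_n$, see \cite[Section 8.4]{Loday}. This is the Hurewicz map to $H_n(GL(\fA);\Z)$ followed by
\begin{equation}
\label{dennis}
[g_1|\cdots|g_n]\mapsto \mathrm{tr}\big((g_1\cdots g_n)^{-1}\otimes g_1\otimes\cdots\otimes g_n\big),
\end{equation}
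where $\mathrm{tr}(m_0\otimes\cdots\otimes m_n)=\sum (m_0)_{i_0i_1}\otimes\cdots\otimes(m_n)_{i_ni_0}$. In degree two, $K_2^{\rm alg}(\fA)=H_2(E(\fA);\Z)$ for the group $E(\fA)$ generated by the elementary matrices. Given units $u,v\in\fA$, the matrices
$$U=\mathrm{diag}(u,u^{-1},1),\qquad V=\mathrm{diag}(v,1,v^{-1})$$
commute and lie in $E(\fA)$. The class of the cycle $[U|V]-[V|U]$ is, up to a sign convention, the Steinberg symbol $\{u,v\}$.

\begin{prop}
\label{symbols}
Let $\varphi$ be a normalized Hochschild $2$-cocycle on $\fA$, and suppose that $\varphi(1,f,g)\neq\varphi(1,g,f)$. Then $\langle\varphi,D_2\{1+tf,1+tg\}\rangle\neq0$ for all small $t\neq0$.
\end{prop}

\begin{proof}
Put $u=1+tf$, $v=1+tg$ and $r_t=(uv)^{-1}$. As $\varphi$ is normalized, only the first diagonal entry of $U$ and $V$ contributes to \eqref{dennis}. Thus
$$\langle\varphi,D_2\{u,v\}\rangle=\varphi(r_t,u,v)-\varphi(r_t,v,u)=t^2\big(\varphi(r_t,f,g)-\varphi(r_t,g,f)\big),$$
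and $r_t\to1$ in $\fA$ as $t\to0$.
\end{proof}

\begin{remark}
\label{relative}
Statements about relative $K$-theory, and only those, use the following result of Connes and Karoubi \cite{CK}. There are an exact sequence
$$K_n^{\rm rel}(\fA)\xrightarrow{\theta}K_n^{\rm alg}(\fA)\to K_n^{\rm top}(\fA)$$
and a map $\ch_n^{\rm rel}:K_n^{\rm rel}(\fA)\to HC^\lambda_{n-1}(\fA)$ such that, for a constant $\gamma_n\neq0$ and every Hochschild $n$-cocycle $\varphi$,
$$\langle B\varphi,\ch_n^{\rm rel}y\rangle=\gamma_n\langle\varphi,D_n\theta y\rangle.$$
For small $t$, the symbol $\{1+stf,1+stg\}$, $s\in[0,1]$, is defined over $C([0,1],\fA)$ and is trivial at $s=0$. By homotopy invariance, $\{1+tf,1+tg\}$ maps to zero in $K_2^{\rm top}(\fA)$, so it lies in the range of $\theta$. Under the assumption of Proposition \ref{symbols}, $B\varphi$ therefore pairs non-trivially with $K_2^{\rm rel}(\fA)$.
\end{remark}

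\section{Singular Chern characters of the Szegö projector}

We turn to the cocycles of \cite{GN}. From now on $p$ is an odd positive integer, $q=p+1$, $\alpha=1/q$ and $\fA=C^\alpha(S^1)$. By Proposition \ref{upper}, $(L^2(S^1),F)$ is a $(q,\infty)$-summable Fredholm module over $\fA$.

Let $\omega$ be any extended limit, that is, a state on $\ell^\infty(\N)$ vanishing on $c_0(\N)$. The Dixmier trace $\Tr_\omega$ is the linear functional on $\cL^{1,\infty}$ with
$$\Tr_\omega(T)=\lim_{N\to\omega}\frac{1}{\log(N+2)}\sum_{n=0}^N\mu_n(T),\qquad T\geq0.$$
We use two standard properties \cite{LSZ}. The first is $|\Tr_\omega(T)|\leq C\limsup n\mu_n(T)$, so that $\Tr_\omega$ vanishes on $\cL^{1,\infty}_0$. The second is $\Tr_\omega(ST)=\Tr_\omega(TS)$ for bounded $S,T$ with $ST,TS\in\cL^{1,\infty}$. For $p=1$ we need the latter only when $T\in\cL^{1,\infty}$ or $S,T\in\cL^{2,\infty}$. There it follows from unitary invariance and from polarizing $\Tr_\omega(S^*S)=\Tr_\omega(SS^*)$, respectively.

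\begin{deef}[\cite{GN}]
The singular Chern characters are the cochains
\begin{align*}
\fc_\omega(a_0,\ldots,a_p)&:=\Tr_\omega(F\,\rd a_0\cdots\rd a_p),\\
\fh_\omega(a_0,\ldots,a_q)&:=p\,\Tr_\omega(Fa_0\,\rd a_1\cdots\rd a_q).
\end{align*}
\end{deef}

\begin{prop}
\label{cocycles}
The cochain $\fh_\omega$ is a normalized Hochschild cocycle and $\fc_\omega$ is a cyclic cocycle. They satisfy $B\fh_\omega=p\,\fc_\omega$, and hence $S[\fc_\omega]=0$. Both vanish as soon as an argument to which $\rd$ is applied belongs to $h^\alpha(S^1)$.
\end{prop}

\begin{proof}
Boundedness and the last assertion follow from Proposition \ref{upper}, and $\fh_\omega$ is normalized since $\rd1=0$. Write $X=a_0\,\rd a_1\cdots\rd a_q\in\cL^{1,\infty}$. By the Leibniz rule the sum defining $b\fh_\omega$ telescopes to
$$b\fh_\omega(a_0,\ldots,a_{q+1})=p\,\Tr_\omega(FXa_{q+1}-Fa_{q+1}X)=-p\,\Tr_\omega(\rd a_{q+1}\,X),$$
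which is zero because $\rd a_{q+1}$ is compact. The trace property and $F\,\rd a_p=-\rd a_p\,F$ show that $\fc_\omega$ is cyclic. So $p\,\fc_\omega=\fh_\omega(1,\cdot,\ldots,\cdot)=B\fh_\omega$, and this is a cocycle.
\end{proof}

\begin{prop}
\label{nonzero}
For every extended limit $\omega$, we have $|\fc_\omega(\bar w,w,\ldots,\bar w,w)|\geq2^p$.
\end{prop}

\begin{proof}
We have $\rd\bar w\,\rd w=-|\rd w|^2$, and $F=-1$ on the range of this operator since $\rd w=2Pw(1-P)$. Therefore $\fc_\omega(\bar w,w,\ldots,\bar w,w)=\pm\Tr_\omega(|\rd w|^q)$. The sum of the $N$ largest eigenvalues of a positive compact operator dominates any sum of $N$ diagonal entries (Ky Fan). Together with Jensen's inequality and Proposition \ref{lower}, this gives
\[
\sum_{n=0}^{N-1}\mu_n(|\rd w|^q)\geq\sum_{n=1}^N\langle|\rd w|^qe_{-n},e_{-n}\rangle\geq\sum_{n=1}^N\|(\rd w)e_{-n}\|^q\geq\sum_{n=1}^N\frac{2^p}{n}.\qedhere
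\]
\end{proof}

\section{Non-triviality of the singular Chern characters}

We now pass from cochains to cohomology classes, starting with $p=1$.

\subsection{Non-triviality in $HC^1_\lambda(C^{1/2}(S^1))$}

The following is the main theorem of Goffeng and Nest \cite[Theorem 6.5]{GN}.

\begin{thm}
\label{main}
Let $\omega$ be an extended limit, and let $\fc_\omega$ and $\fh_\omega$ be the singular Chern characters of the $(2,\infty)$-summable Fredholm module $(L^2(S^1),2P-1)$ over $C^{1/2}(S^1)$.
\begin{enumerate}
\item The class $[\fc_\omega]\in HC^1_\lambda(C^{1/2}(S^1))$ is non-zero, and it restricts to zero on $h^{1/2}(S^1)$.
\item The class $[\fh_\omega]\in HH^2(C^{1/2}(S^1))$ pairs non-trivially with $K_2^{\rm alg}(C^{1/2}(S^1))$.
\end{enumerate}
\end{thm}

\begin{proof}
On a commutative algebra every $0$-cochain has coboundary zero. So (1) follows from Propositions \ref{cocycles} and \ref{nonzero}. Since
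$$\fh_\omega(1,\bar w,w)-\fh_\omega(1,w,\bar w)=2\fc_\omega(\bar w,w)\neq0,$$
Proposition \ref{symbols} shows that $\fh_\omega$ detects $\{1+t\bar w,1+tw\}$ for small $t\neq0$.
\end{proof}

We also recover \cite[Corollary 6.6]{GN}. This needs the exact value of a trace, due to \cite{GG}, which has a short direct proof.

\begin{cor}
Every non-zero element in the span of the classes $[\fc_\omega]\in HC^1_\lambda(C^{1/2}(S^1))$ pairs non-trivially with $K_2^{\rm rel}(C^{1/2}(S^1))$. This span contains a copy of $(\ell^\infty(\N)/c_0(\N))^*$.
\end{cor}

\begin{proof}
For the first claim, apply Remark \ref{relative} to the corresponding linear combination of the cocycles $\fh_\omega$.

For a bounded sequence $y_k\geq0$, let $v=\sum_k\sqrt{y_k}\,2^{-k/2}z^{2^k}\in C^{1/2}(S^1)$, and let $v_N$ be the part of the sum with $2^k\leq N$. The operator $\rd v_N$ has rank at most $N$ and squared Hilbert--Schmidt norm $4\sum_{2^k\leq N}y_k$, while $\|\rd v-\rd v_N\|=O(N^{-1/2})$. So $\rd v$ and $\rd v_N$ are at bounded distance in the norm $(\sum_{n\leq N}\mu_n^2)^{1/2}$, and
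$$\fc_\omega(\bar v,v)=\Tr_\omega(|\rd v|^2)=\lim_{N\to\omega}\frac{4}{\log(N+2)}\sum_{2^k\leq N}y_k.$$
For a state $\rho$ on $\ell^\infty/c_0$, let $\omega_\rho$ be the extended limit that applies $\rho$ to the subsequence indexed by $N=2^{j!}$. The affine map $\rho\mapsto\fc_{\omega_\rho}$ extends linearly to $(\ell^\infty/c_0)^*$. Given $x\geq0$ in $\ell^\infty$, take $y_k=x_j$ for $(j-1)!<k\leq j!$. Then the image of $\rho$ has the value $4\rho(x)/\log2$ at $(\bar v,v)$, so the linear map is injective.
\end{proof}

\subsection{Non-triviality in $HC^p_\lambda(C^{1/(p+1)}(S^1))$}

In higher degrees there are non-zero coboundaries. We rule them out using the tails of $w$.

\begin{thm}
\label{higher}
For every odd $p$ and every extended limit $\omega$, the classes
$$[\fc_\omega]\in HC^p_\lambda(C^{1/(p+1)}(S^1))\quad\mbox{and}\quad[\fh_\omega]\in HH^{p+1}(C^{1/(p+1)}(S^1))$$
are non-zero, and they restrict to zero on $h^{1/(p+1)}(S^1)$.
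\end{thm}

\begin{proof}
By Proposition \ref{cocycles}, it suffices to show that $\fc_\omega\neq b\psi$ for every cochain $\psi$. Evaluate both sides at $(\bar w_j,w_j,\ldots,\bar w_j,w_j)$. As $w-w_j$ is smooth, the value of $\fc_\omega$ does not depend on $j$, and it is non-zero by Proposition \ref{nonzero}. In each term of $b\psi$, one argument is $|w_j|^2$ and the others are bounded in $C^\alpha(S^1)$. Since
$$\big\||w_j|^2\big\|_{C^\alpha}\leq2\|w_j\|_\infty\|w_j\|_{C^\alpha}\to0,$$
the value of $b\psi$ tends to zero.
\end{proof}

\subsection{Vanishing of the pairing with $K_4(C^{1/4}(S^1))$}
\label{secfour}

Let $p=3$. Theorem \ref{higher} proves the cohomological assertions of \cite[Theorem 6.7]{GN}. The remaining assertion there, about $K$-theory, is argued from a non-zero value for the difference between
$$\Tr_\omega\big(Pa_0(1-P)a_1Pa_2(1-P)a_3P\big)$$
and the same expression with $a_1$ and $a_3$ interchanged. These two numbers are in fact equal. To see this, consider the antiunitary involution $J\xi=\bar z\bar\xi$ of $L^2(S^1)$ and the transposition $T^t:=JT^*J$. It is linear, reverses products and preserves the eigenvalues of positive operators, so it preserves $\Tr_\omega$. Since $Je_n=e_{-n-1}$,
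\begin{equation}
\label{transpose}
P^t=1-P,\qquad F^t=-F,\qquad f^t=f\quad(f\in L^\infty(S^1)),\qquad(\rd a)^t=\rd a.
\end{equation}
Transposing and using the trace property turns one expression into the other. The next theorem shows that no other choice of $K$-theory class helps.

\begin{thm}
\label{vanishing}
Let $\fA=C^{1/4}(S^1)$. The cocycle $\fh_\omega$ vanishes on every Hochschild cycle in the algebraic tensor power $\fA^{\otimes5}$. Consequently, $\fh_\omega$ pairs trivially with $K_4^{\rm alg}(\fA)$ and $\fc_\omega$ pairs trivially with $K_4^{\rm rel}(\fA)$.
\end{thm}

This is consistent with Theorem \ref{higher}, which concerns bounded cochains. The proof requires a lemma.

\begin{lem}
\label{local}
Let $a\in C^{1/4}(S^1)$. Then $[f,\rd a]\in\cL^{4,\infty}_0$ for all $f\in L^\infty(S^1)$, and $\limsup n^{1/4}\mu_n(1_E\,\rd a)\leq C_a|E|^{1/4}$ for all measurable $E\subseteq S^1$.
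\end{lem}

\begin{proof}
We use angular coordinates. Suppose that the integral kernel of $T$ at $(x,x+t)$, $|t|\leq\pi$, is bounded by $|t|^{-3/4}g(x,t)$, where $0\leq g\leq1$. Let
$$\epsilon>\limsup_{t\to0}\int g(x,t)^2\,dx.$$
The part of $T$ with $|t|\leq\delta$ has norm at most $8\delta^{1/4}$ by Young's inequality. The rest has squared Hilbert--Schmidt norm at most $4\epsilon\delta^{-1/2}+O(1)$ as $\delta\to0$. With $\delta=\epsilon/n$ we get
$$\mu_n(T)\leq8\delta^{1/4}+n^{-1/2}\big(4\epsilon\delta^{-1/2}+O(1)\big)^{1/2}=\big(10\epsilon^{1/4}+o(1)\big)n^{-1/4}.$$
By Cauchy's formula, the kernel of $\rd a$ is a constant times $(a(z')-a(z))/(1-z\bar z')$, which is $O(|t|^{-3/4})$. After scaling, the first claim follows by taking $g=|f(x+t)-f(x)|$, because translation is continuous in $L^2$. The second follows by taking $g=1_E(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
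For $a_1,\ldots,a_4\in\fA$, consider the bounded functional $\Phi(f)=\Tr_\omega(Ff\,\rd a_1\cdots\rd a_4)$ on $L^\infty(S^1)$. By Lemma \ref{local}, $|\Phi(1_E)|\leq C|E|^{1/4}$. Hence $E\mapsto\Phi(1_E)$ is an absolutely continuous measure, and there is a unique $m(a_1,\ldots,a_4)\in L^1(S^1)$ with $\Phi(f)=\int f\,m(a_1,\ldots,a_4)$ for all $f$. The multilinear map $m$ has three properties:
\begin{enumerate}
\item[(a)] it is a derivation in each variable;
\item[(b)] $m(a_1,\ldots,a_4)=0$ almost everywhere on each set $\{a_i=0\}$;
\item[(c)] $m(a_4,a_3,a_2,a_1)=-m(a_1,a_2,a_3,a_4)$.
\end{enumerate}
Indeed, Lemma \ref{local} allows us to move bounded functions past the factors $\rd a_i$ under the trace. Then (a) follows from the Leibniz rule, and (b) from $1_E(\rd a_i)1_E=0$ for $E=\{a_i=0\}$. Property (c) follows from \eqref{transpose} and the trace property, as $F$ commutes with $\rd a_1\cdots\rd a_4$.

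Let $\zeta=\sum a_0\otimes\cdots\otimes a_4$ be a finite sum with $b\zeta=0$, and put $G=\sum a_0\,m(a_1,\ldots,a_4)$. Since $\fh_\omega(\zeta)=3\int G$, it suffices to show that $G=0$. The ring $L^0$ of measurable functions modulo null sets has no nilpotents. So it suffices to show that $\chi(G)=0$ for every homomorphism $\chi$ from $L^0$ to a field $K$.

By (b), $m(a_1,\ldots,a_4)$ is a multiple of each $a_i$ in $L^0$. Thus $\chi\circ m$ descends to the domain $\chi(\fA)$. By the quotient rule it extends uniquely to a $K$-valued map $\bar m$ on the fraction field $k$ of $\chi(\fA)$ satisfying (a), and (c) persists by uniqueness. The map
$$k^{\otimes5}\to K,\qquad x_0\otimes\cdots\otimes x_4\mapsto x_0\,\bar m(x_1,\ldots,x_4),$$
annihilates Hochschild boundaries by (a). As the reversal of four letters is an even permutation, by (c) it also annihilates the chains
\begin{equation}
\label{alternating}
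\sum_{\sigma\in S_4}\mathrm{sgn}(\sigma)\,x_0\otimes x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(4)}.
\end{equation}
The Hochschild--Kostant--Rosenberg theorem \cite[Theorem 3.4.4]{Loday} says that, over a smooth $\C$-algebra, every Hochschild $4$-cycle is a sum of a boundary and chains of the form \eqref{alternating}. It applies to $k$, since every finitely generated $\C$-subalgebra of $k$ becomes smooth after inverting one non-zero element. Hence the image of $\zeta$ is annihilated, that is, $\chi(G)=0$.

Finally, \eqref{dennis} shows that the range of $D_4$ is represented by cycles in $\fA^{\otimes5}$. The statement about $K_4^{\rm rel}(\fA)$ then follows from Remark \ref{relative} and $B\fh_\omega=3\fc_\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Connes} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CK} A. Connes and M. Karoubi, \emph{Caractère multiplicatif d'un module de Fredholm}, $K$-Theory 2 (1988), 431--463.

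\bibitem{GG} H. Gimperlein and M. Goffeng, \emph{Nonclassical spectral asymptotics and Dixmier traces: from circles to contact manifolds}, Forum Math. Sigma 5 (2017), arXiv:1606.00413.

\bibitem{GN} M. Goffeng and R. Nest, \emph{Exotic cyclic cohomology classes and Lipschitz algebras}, Ann. $K$-Theory 8 (2023), no. 2, arXiv:2204.00361.

\bibitem{Kaad} J. Kaad, \emph{Comparison of secondary invariants of algebraic $K$-theory}, J. $K$-Theory 8 (2011), 169--182.

\bibitem{vdK} W. van der Kallen, \emph{Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris Sér. A 273 (1971), 1204--1207.

\bibitem{Kawamura} K. Kawamura, \emph{Point derivations and cohomologies of Lipschitz algebras}, Proc. Edinb. Math. Soc. 62 (2019).

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{LSZ} S. Lord, F. Sukochev and D. Zanin, \emph{Singular traces: theory and applications}, De Gruyter, 2013.

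\bibitem{Peller} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\end{thebibliography}

\end{document}
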